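# When does linear instability imply nonlinear instability?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a bounded operator on a Banach space with spectral radius $r(A)>1$. We prove that the origin is unstable for every continuous map $F(x)=Ax+o(\|x\|)$ if and only if the approximate point spectrum of $A$ misses some circle $|\lambda|=r$ with $1\le r<r(A)$. We also determine exactly which bounds $\|F(x)-Ax\|\le\alpha(\|x\|)\|x\|$ force instability. For arbitrary operators, the classical condition $\alpha(s)=O(s^p)$ cannot be weakened at all. For normal operators, the condition is $\int_0\alpha(s)^2\,ds/s<\infty$. These results answer the two problems posed by Gallay, Texier and Zumbrun and disprove their conjecture for the normal case.

## 1. Introduction

Spaces are real, and spectra refer to complexifications. Complex spaces are covered by restricting scalars. We write $B(s)$ for the closed ball of radius $s$ about $0$, $\sigma_{ap}$ for the approximate point spectrum, and $x_n=F^n(x_0)$.

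Stability of the fixed point $0$ is meant in the sense of Lyapunov. The fixed point is:

- *exponentially unstable at rate* $\theta>1$ if there are $c,\varepsilon>0$ and arbitrarily small $x_0\neq0$ such that $\|x_n\|\ge c\theta^n\|x_0\|$ as long as $x_0,\dots,x_n\in B(\varepsilon)$;
- *exponentially asymptotically stable* if there are $C$ and $\lambda<1$ such that $\|x_n\|\le C\lambda^n$ for all $n$ and all $x_0$ near $0$.

For maps differentiable at $0$, the second notion implies stability and is equivalent to the one used in [RS1]. The stronger bound $C\lambda^n\|x_0\|$ would force $r(DF(0))<1$; see [GPP].

A *modulus* is a nondecreasing function $\alpha:(0,\infty)\to(0,1]$ with $\alpha(0+)=0$. A map $F$ with $F(0)=0$ is an *$\alpha$-perturbation of $A$* if
$$\|F(x)-Ax\|\le\alpha(\|x\|)\|x\|$$
near $0$. It is a *$C^1$ $\alpha$-perturbation* if it is $C^1$ and satisfies the stronger bound $\|DF(x)-A\|\le\alpha(\|x\|)$ for $x\ne0$.

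### Previously known results

Let $DF(0)=A$ and $r(A)>1$. Instability is known in the following cases.

1. The spectrum of $A$ misses a circle of radius $r\in[1,r(A))$. This is the *spectral gap condition* [DK, Ch. VII].
2. $F$ is an $\alpha$-perturbation with $\alpha(s)=O(s^p)$ for some $p>0$ (Rutman and Daleckii [DK, Thm VII.2.3]; Henry [He, Thm 5.1.5]).
3. $A$ is normal and $F$ is an $\alpha$-perturbation with $\int_0^1\alpha(s)\,ds/s<\infty$ (Gallay, Texier and Zumbrun [GTZ]).

In cases 2 and 3 the instability occurs at the linear rate $r(A)$. Compact nonlinearities are treated in [MST].

Gallay, Texier and Zumbrun asked under what general conditions linear instability implies nonlinear instability [GTZ, Problem 1.1]. They also asked for sharp conditions on the remainder for (a) instability, (b) exponential instability and (c) instability at the linear rate [GTZ, Problem 1.4]. They settled (c) for normal operators and conjectured that their integral condition is also sharp for (b).

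The negative results have been examples. Slyusarchuk [Sl] stabilized an unstable linear differential equation by perturbations of size $q\|x\|$ with $q$ arbitrarily small. According to [MST, §3.1], he later did so with a Lipschitz $o(\|x\|)$ perturbation. That section also notes that, by a theorem of Herrero, some unstable self-adjoint operators are stabilized by arbitrarily small linear perturbations.

Rodrigues and Solà-Morales [RS1] constructed exponentially asymptotically stable $C^1$ maps whose derivative at $0$ is an unstable Kakutani shift. Their modulus is of order $|\log s|^{-\gamma}$, for any $\gamma>0$. An ODE example is given in [RS2].

### New results

The main theorem identifies the operators for which instability can be read off from the linearization alone.

**Theorem 1.** *Let $A$ be a bounded operator on a Banach space $X$ with $r(A)>1$. The following are equivalent.*

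(i) *Some circle $|\lambda|=r$ with $1\le r<r(A)$ is disjoint from $\sigma_{ap}(A)$.*

(ii) *There is $b>0$ such that $0$ is exponentially unstable for every map $F$ with $\|F(x)-Ax\|\le b\|x\|$ near $0$.*

(iii) *The origin is unstable for every continuous $F:X\to X$ with $F(0)=0$ and Fréchet derivative $DF(0)=A$.*

*If (i) fails, the stable map can be taken locally Lipschitz on $X\setminus\{0\}$. In a Hilbert space it can be taken $C^\infty$ on $X\setminus\{0\}$, hence Fréchet differentiable everywhere.*

The substance is (iii)⇒(i): every operator without such a gap, on every Banach space, can be stabilized. If $\sigma(A)=\sigma_{ap}(A)$, for instance if $A$ is normal or its spectrum has empty interior, the classical spectral gap condition is therefore necessary as well as sufficient.

**Theorem 2.** *Let $\alpha$ be a modulus.*

(a) *If $\alpha(s)$ is not $O(s^p)$ as $s\to0$ for any $p>0$, then some operator $A$ on $\ell^2$ with $r(A)>1$ has a $C^1$ $\alpha$-perturbation for which $0$ is globally asymptotically stable.*

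(b) *The origin can in addition be made exponentially asymptotically stable if*
$$\int_1^\infty\log\frac1{\alpha(e^{-t})}\,\frac{dt}{t^2}<\infty. \tag{1}$$

(c) *If (1) fails, no $\alpha$-perturbation of any Banach space operator with $r(A)>1$ is exponentially asymptotically stable.*

For example, let $\alpha(s)=s^{1/(\log\log(1/s))^q}$ for small $s$. Asymptotic stabilization is possible for every $q>0$, and exponential stabilization exactly when $q>1$.

**Theorem 3.** *Let $\alpha$ be a modulus.*

(a) *Suppose $\int_0^1\alpha(s)^2\,ds/s<\infty$. Let $A$ be a Hilbert space operator with $r(A)>1$ that is normal, or merely satisfies $\|A^*x\|\le\|Ax\|$ for all $x$. Then every $\alpha$-perturbation of $A$ is exponentially unstable at every rate $\theta\in(1,r(A))$.*

(b) *Suppose the integral diverges. Then the self-adjoint operator $(Af)(\xi)=\xi f(\xi)$ on $L^2((0,2);\mathbb R^2)$ has a $C^1$ $\alpha$-perturbation for which $0$ is stable.*

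Thus the critical exponent for $\alpha(s)=|\log s|^{-\gamma}$ is $1/2$, rather than the conjectured $1$.

The table gives the necessary and sufficient condition on $\alpha$ for each conclusion in [GTZ, Problem 1.4].

| Conclusion | All $A$ with $r(A)>1$ | All normal $A$ with $r(A)>1$ |
|---|---|---|
| Instability, or exponential instability | $\alpha=O(s^p)$ for some $p>0$ (necessity new) | $\int_0\alpha^2\,ds/s<\infty$ (new) |
| Instability at the linear rate | $\alpha=O(s^p)$ for some $p>0$ (necessity new) | $\int_0\alpha\,ds/s<\infty$ [GTZ] |

**Scope.** Like [GTZ], we work in discrete time. In Theorem 1(iii), "continuous" cannot be replaced by "$C^1$". Indeed, twice the backward shift on $\ell^2$ violates (i). But by Graves' surjection theorem, any $C^1$ map fixing $0$ with this derivative satisfies $F(B(s))\supset B(3s/2)$ for small $s$, and so is unstable. We do not classify the operators that admit $C^1$ stabilizations.

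## 2. A gap forces instability

The implication (ii)⇒(iii) is trivial. We prove (i)⇒(ii) by a variant of Hedlund's characterization of uniform expansivity [Hd].

Since $\sigma_{ap}(A)$ is compact, we may assume $r>1$. Put $D=A/r$.

**Claim.** *There is $n$ such that $\max_{0\le j\le2n}\|D^jx\|\ge3\|D^nx\|$ for all $x$.*

Otherwise there are $v_n$ with $\|D^nv_n\|=1$ and $\|D^jv_n\|<3$ for $0\le j\le2n$. In $\hat X=\ell^\infty(X_{\mathbb C})/c_0(X_{\mathbb C})$, the classes $z_j$ of $(D^{n+j}v_n)_{n\ge|j|}$, for $j\in\mathbb Z$, form a nonzero bounded two-sided orbit of $D$.

All bounded two-sided orbits in $\hat X$ form a Banach space under the supremum norm. On this nonzero space $D$ acts as an invertible isometry, so it has an approximate eigenvalue $\lambda$ with $|\lambda|=1$. However, (i) gives $\|(D-\lambda)x\|\ge c\|x\|$ on $X_{\mathbb C}$, and this bound passes to $\hat X$ and to the space of orbits. This contradiction proves the claim.

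Replacing $F$ by $A$ outside a small ball, we may assume $\|F(x)-Ax\|\le b\|x\|$ everywhere. Put $y_k=r^{-k}x_k$. For small $b$ we have $\|y_{k+j}-D^jy_k\|\le\frac18\|y_k\|$ for $0\le j\le2n$. The claim then gives
$$\max_{0\le j\le2n}\|y_{k+j}\|\ge2\|y_{k+n}\|. \tag{2}$$
Call $k$ a *record* if $\|y_k\|>\|y_j\|$ for all $j<k$. By (2), every record $k\ge n$ is followed by another within $n$ steps.

Since $r(D)>1$, some linear orbit $(D^kv)$ is unbounded, so it has a record $k_1\ge n$. If $b$ is small, $k_1$ is also a record of $(y_k)$ whenever $x_0$ is a nonzero multiple of $v$. Records then occur with gaps at most $k_1$. Since $\|y_{k+1}\|\le(\|A\|+b)\|y_k\|$, it follows that $\|y_k\|\ge(\|A\|+b)^{-k_1}\|y_0\|$ for all $k$. This is exponential instability at rate $r$. ∎

## 3. Stabilization when there is no gap

Put $\rho=r(A)$ and $M=\|A\|+1$. Throughout this section, every circle of radius $r\in[1,\rho]$ about $0$ meets $\sigma_{ap}(A)$.

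**Proposition 4.** *For each $\varepsilon\in(0,1/4]$ there is a locally Lipschitz map $G:X\to X$, which is $C^\infty$ if $X$ is a Hilbert space, such that*
$$\|G(x)-Ax\|\le2\varepsilon\max(1,\|x\|)$$
*and $\bigcup_{n\ge0}G^n(B(M))$ is bounded.*

**Proof of Theorem 1 from Proposition 4.** Take maps $G_k$ for $\varepsilon_k\to0$, whose orbits from $B(M)$ stay in $B(L_k)$. Choose $s_k\downarrow0$ so that the intervals $[s_k/2,2L_ks_k]$ are disjoint and tend to $0$. Let $\zeta_k:\mathbb R\to[0,1]$ be smooth, supported in the $k$th interval, and equal to $1$ on $[s_k,L_ks_k]$. Set
$$F(x)=Ax+\sum_k\zeta_k(\|x\|)\big(s_kG_k(x/s_k)-Ax\big).$$

The $k$th term has norm at most $4\varepsilon_k\|x\|$. Hence $DF(0)=A$ and $\|F(x)\|\le M\|x\|$, and $F$ has the stated regularity.

An orbit leaving $B(s_k)$ lands in $B(Ms_k)$. It then follows the rescaled $G_k$ for as long as it stays outside $B(s_k)$. So orbits from $B(s_k)$ remain in $B(L_ks_k)$, and $0$ is stable. ∎

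To prove the proposition, we first make all orbits grow slightly faster than $\rho^n$ and funnel them onto one curve. We then continue this curve through approximate eigenvectors of decreasing growth rate until it stops growing.

### 3.1. Tools

We use the following standard facts.

- **Dugundji [Du].** A continuous map from a closed subset of a metric space into a convex subset of a normed space extends continuously, with values in that convex set. The unit sphere of an infinite-dimensional normed space is a retract of the unit ball.
- **Bartle–Graves [BL, Ch. 1].** A quotient map of Banach spaces $X\to X/E$ has a continuous, generally nonlinear, right inverse $\Lambda$ with $\|\Lambda(\xi)\|\le2\|\xi\|$.
- **Semi-Fredholm theory [Ka, §IV.5], [LT, §2.c].** An operator is *upper semi-Fredholm* if it has closed range and finite-dimensional kernel. A real or complex operator that is not upper semi-Fredholm has restrictions of arbitrarily small norm to infinite-dimensional closed subspaces. The set $\Sigma$ of $\lambda\in\mathbb C$ for which $A-\lambda$ is not upper semi-Fredholm is compact. If $\lambda\notin\Sigma$, then $\dim\ker(A-z)$ is constant in a punctured neighbourhood of $\lambda$.

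Call $r\in[1,\rho]$ *essential* if the circle $|\lambda|=r$ meets $\Sigma$.

Every circle of radius $r\in[1,\rho]$ contains a non-isolated point of $\sigma_{ap}(A)$, obtained as a limit from nearby circles. If $r$ is not essential, a punctured neighbourhood of that point must consist of eigenvalues. By conjugation symmetry we obtain:

$(*)$ *If $r$ is not essential, the circle $|\lambda|=r$ meets an open set of eigenvalues in the upper half-plane. In particular, $\rho$ is essential.*

**Lemma 5.** *Let $r$ be essential and $\eta>0$.*

(a) *There are a closed subspace $E\subset X$, of infinite dimension and infinite codimension, and an invertible operator $R$ on $E$, such that $\{R^n:n\in\mathbb Z\}$ is precompact in norm and*
$$\|Ae-rRe\|\le\eta\|e\|\qquad(e\in E).$$

(b) *Every closed finite-codimensional subspace $Z\subset X$ contains a planar continuous curve $w(t)$, $t\in\mathbb R$, bounded and bounded away from $0$, with*
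$$\|Aw(t)-rw(t+1)\|\le\eta\|w(t)\|.$$

*Proof.* Take $\lambda=re^{i\theta}\in\Sigma$ with $0\le\theta\le\pi$. An infinite-dimensional closed subspace can always be shrunk to one of infinite codimension, using the even terms of a basic sequence.

If $\lambda$ is real, choose $E\subset X$ on which $A-\lambda$ has norm at most $\eta$, and let $R=e^{i\theta}I=\pm I$. For (b), take $w(t)=\cos(\theta t)e_1+\sin(\theta t)e_2$ with independent $e_1,e_2\in E\cap Z$.

Otherwise choose a closed infinite-dimensional $V\subset X_{\mathbb C}$ on which $A-\lambda$ has norm at most $\eta'\le\operatorname{Im}\lambda/2$. For $v=x+iy\in V$, taking real parts gives
$$(\operatorname{Im}\lambda)\|y\|\le(\|A\|+r)\|x\|+\eta'\|v\|.$$
Hence $\|v\|\le C\|\operatorname{Re}v\|$, with $C$ independent of $\eta'$. Shrink $V$ as above, and put $E=\operatorname{Re}V$ and $R\operatorname{Re}v=\operatorname{Re}(e^{i\theta}v)$. This proves (a) when $C\eta'\le\eta$. For (b), take $w(t)=\operatorname{Re}(e^{i\theta t}v)$ with $0\ne v\in V\cap Z_{\mathbb C}$. ∎

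**Lemma 6.** *Let $S$ be the unit sphere of an infinite-dimensional Banach space, and let $\kappa>0$. There is a continuous $f:S\to S$ that moves points by at most $\kappa$ and has a constant iterate $f^m$.*

*Proof.* Spheres of equivalent norms are bi-Lipschitz equivalent. So we may take the space to be $\mathbb Re\oplus_2E'$. Points of $S$ then have the form $(\cos\varphi)e+(\sin\varphi)y$, with $0\le\varphi\le\pi$ and $y$ a unit vector of $E'$.

For small $\eta$, the cap $\{\varphi\ge\pi-\eta\}$ is homeomorphic to the ball of $E'$, so it retracts onto its boundary. Apply this retraction on the cap, and then replace $\varphi$ by $\max(\varphi-\eta,0)$ everywhere. The resulting map moves points by at most $3\eta$. Its $m$th iterate is identically $e$ when $m\ge\pi/\eta$. ∎

### 3.2. Splitting off a dominant part

Put $\delta=\varepsilon/(100M)$ and $\mu=\rho+\delta$. The norm
$$\|x\|_1=\sup_{n\ge0}(\rho+\delta/3)^{-n}\|A^nx\|$$
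satisfies $\|x\|\le\|x\|_1\le K\|x\|$ for some $K$, and $\|Ax\|_1\le(\rho+\delta/3)\|x\|_1$.

Apply Lemma 5(a) with $r=\rho$ and $\eta=\delta/(9K)$. Fix the resulting $E$ and $R$ from now on. We have $\|R\|\le M$, and therefore
$$\|Ae-\mu Re\|\le\tfrac{\varepsilon}{50}\|e\|\qquad(e\in E). \tag{3}$$
On $E$ use the equivalent norm $|e|=\sup_{n\in\mathbb Z}\|R^ne\|$, for which $R$ is an isometry. On $X/E$ let $|\cdot|$ be the quotient norm of $\|\cdot\|_1$.

Let $q:X\to X/E$ be the quotient map, and let $\Lambda$ be a Bartle–Graves right inverse for the original norm. Put $P(x)=x-\Lambda(qx)\in E$. Then $\|P(x)\|\le3\|x\|$, and $P(x+e)=P(x)+e$ for $e\in E$. Define
$$F_0(x)=A\Lambda(qx)+\mu RP(x).$$
By (3), $\|F_0(x)-Ax\|\le\frac\varepsilon{10}\|x\|$.

We have $qF_0(x)=g(qx)$, where $g(\xi)=qA\Lambda(\xi)$. If $qy=\xi$, then $e=\Lambda(\xi)-y$ lies in $E$ and $\|e\|\le3\|y\|_1$. Also $g(\xi)=qAy+q(Ae-\rho Re)$. Taking the infimum over $y$ gives
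$$|g(\xi)|\le\nu|\xi|,\qquad \nu=\rho+2\delta/3<\mu.$$

Consequently the series
$$\Theta(\xi)=\sum_{n\ge0}(\mu R)^{-n-1}P\big(A\Lambda(g^n(\xi))\big)$$
defines a continuous map $X/E\to E$ with $|\Theta(\xi)|\le C|\xi|$. Introduce coordinates
$$u=P(x)+\Theta(qx),\qquad \xi=qx.$$
They give a homeomorphism $X\to E\times X/E$. Its inverse is $x=u+\tau(\xi)$, where $\tau=\Lambda-\Theta$. Moreover,
$$|u|\le C\|x\|,\qquad\|\tau(\xi)\|\le C|\xi|. \tag{4}$$
Since $P(F_0(x))=\mu RP(x)+P(A\Lambda(\xi))$, the map $F_0$ takes the form
$$(u,\xi)\longmapsto(\mu Ru,\ g(\xi)).$$

### 3.3. Funnelling all orbits onto a curve

Choose $T_0\ge0$ with $\mu|u(x)|\le\mu^{T_0}$ on $B(M)$. Let $\kappa\in(0,1)$ be small, and let $S$ be the unit sphere of $(E,|\cdot|)$. Take $f$ and $m$ from Lemma 6. For $s\in[0,1]$, let $f^{[s]}(v)$ be the normalization of $(1-s)v+sf(v)$.

Set
$$c_j=T_0+j\quad(1\le j\le m),\qquad c_j=T_0+j+\tfrac12\quad(m<j\le2m).$$
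Let $b:\mathbb R\to[0,1]$ be continuous, equal to $1$ on $[-\frac14,\frac14]$, and zero outside $(-\frac13,\frac13)$. Define $f_t:S\to S$ by
$$f_t=R^jf^{[b(t-c_j)]}R^{-j}\quad\text{if }|t-c_j|\le\tfrac13,$$
and by $f_t=\mathrm{id}$ for all other $t$. This family is jointly continuous and moves points by at most $2\kappa$.

Every progression $t+\mathbb Z$ passes within $\frac14$ of all of $c_1,\dots,c_m$, or of all of $c_{m+1},\dots,c_{2m}$. Thus, if $t\ge T_0+2m+1$ and $t-k\le T_0$, the composition
$$(f_tR)(f_{t-1}R)\cdots(f_{t-k+1}R)$$
contains a factor $R^{j+m-1}f^mR^{1-j}$ and is constant on $S$.

Call its value $w_0(t)$. This value is independent of $k$, is continuous in $t$, and satisfies $w_0(t+1)=Rw_0(t)$. Extend $w_0$ to $\mathbb R$ by this relation. Its range is precompact because $\{R^n\}$ is.

Let $Q:E\to\{|u|\ge\kappa\}$ be a retraction mapping $\{|u|\le\kappa\}$ onto $\{|u|=\kappa\}$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, zero on $[0,1]$, and one on $[2,\infty)$. Given $(u,\xi)$, write $Q(\mu Ru)=\mu^tv$ with $v\in S$, and set
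$$G_1(u,\xi)=\Big(\mu^tf_t(v),\ \chi\big(|g(\xi)|/(\kappa\mu^t)\big)\,g(\xi)\Big).$$

Compared with $F_0$, the first coordinate changes by at most $2\kappa(1+\mu^t)$. The second changes only if $|g(\xi)|\le2\kappa\mu^t$. By (4),
$$\|G_1(x)-F_0(x)\|\le C\kappa(1+\|x\|),$$
with $C$ independent of $\kappa$. Fix $\kappa$ so small that
$$\|G_1(x)-Ax\|\le\varepsilon\max(1,\|x\|). \tag{5}$$

Consider a $G_1$-orbit from $B(M)$. For $n\ge1$, write $u_n=\mu^{t_n}v_n$ with $v_n\in S$. Then
$$\log_\mu\kappa\le t_1\le T_0,\qquad t_{n+1}=t_n+1,\qquad v_{n+1}=f_{t_{n+1}}(Rv_n).$$
Also $|\xi_n|\le C\nu^n$. Since $\nu<\mu$, the cutoff makes $\xi_n=0$ after a uniformly bounded number of steps. Hence there is $T\ge T_0+2m+1$ such that, for all these orbits,
$$x_n=\mu^{t_n}w_0(t_n)\quad\text{whenever }t_n\ge T. \tag{6}$$
Furthermore,
$$G_1(\mu^tw_0(t))=\mu^{t+1}w_0(t+1)\qquad(t\ge T). \tag{7}$$

### 3.4. Deforming the growth rate to one

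Let $\mathcal W$ be the space of continuous curves $w:\mathbb R\to X$ whose range is precompact and contained in $E+Y$ for some finite-dimensional $Y$, which may depend on $w$. Give it the supremum norm. The set
$$\mathcal U=\Big\{(r,w)\in(0,\infty)\times\mathcal W:\ \inf_t\big(\varepsilon\|w(t)\|-\|Aw(t)-rw(t+1)\|\big)>0\Big\}$$
is open in a normed space. Its components are therefore open and polygonally connected.

**Lemma 7.** *The component of $\mathcal U$ containing $(\mu,w_0)$ contains a pair with $r=1$.*

*Proof.* Call $(r,w)$ *accurate* if $r\ge1$, $\inf_t\|w(t)\|>0$, and
$$\|Aw(t)-rw(t+1)\|\le\tfrac\varepsilon{50}\|w(t)\|\quad\text{for all }t.$$
By (3), $(\mu,w_0)$ is accurate. An accurate pair satisfies $\|w(t+1)\|\le M\|w(t)\|$, so
$$\|Aw(t)-r'w(t+1)\|\le\tfrac{3\varepsilon}{100}\|w(t)\|\qquad(|r'-r|\le\delta). \tag{8}$$
We attach a component $\mathcal C(r_0)$ to each $r_0\in[1,\rho]$.

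*Case 1: $r_0$ is essential.* Lemma 5(b) gives an accurate pair with $r=r_0$. We claim that all accurate pairs with $|r-r_0|\le\delta$ lie in one component, which we call $\mathcal C(r_0)$.

Take two such pairs. By (8), we can move their first coordinates to $r_0$ within $\mathcal U$. The ranges of both curves lie in a compact set $\mathcal K$ not containing $0$. Choose finitely many norm-one functionals such that each $y\in\mathcal K$ satisfies $|\ell(y)|\ge\|y\|/2$ for one of them. Let $Z$ be their common kernel. Then
$$\|y\|+\|z\|\le5\|y+z\|\qquad(y\in\mathbb R\mathcal K,\ z\in Z).$$
Lemma 5(b) gives an accurate pair $(r_0,w')$ with range in $Z$. By (8) and the last inequality, the segment from either of our two pairs to $(r_0,w')$ lies in $\mathcal U$. This proves the claim.

*Case 2: $r_0$ is not essential.* Call $(r,w)$ *exact* if
$$w(t)=\operatorname{Re}(e^{i\theta t}v),\qquad Av=re^{i\theta}v,\quad v\ne0,\quad0<\theta<\pi.$$
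Such a curve traces a nondegenerate ellipse and satisfies $Aw(t)=rw(t+1)$.

Two exact curves with the same $r$ and different $\theta$ lie in independent planes, since these planes are annihilated by coprime real polynomials in $A$. So the segment joining the two pairs lies in $\mathcal U$. By $(*)$, infinitely many angles occur at radius $r_0$. Thus all exact pairs at that radius lie in one component, which we call $\mathcal C(r_0)$.

*The map $\mathcal C$ is locally constant.* Each $\mathcal C(r)$ contains an accurate pair with first coordinate $r$. By Case 1, $\mathcal C$ is therefore constant near every essential radius.

Now let $r_n\to r_0$ with $r_0$ not essential. For large $n$, $r_n$ is not essential. By $(*)$, there is a fixed $\theta\in(0,\pi)$ such that, for large $n$, $r_ne^{i\theta}$ has a unit eigenvector $v_n$. The operator $A-r_0e^{i\theta}$ is upper semi-Fredholm and $(A-r_0e^{i\theta})v_n\to0$. Hence a subsequence of $(v_n)$ converges to an eigenvector, and the corresponding exact pairs converge. Since components are open, $\mathcal C(r_n)=\mathcal C(r_0)$ along a subsequence. As $(r_n)$ was arbitrary, $\mathcal C$ is constant near $r_0$.

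It follows that $\mathcal C(1)=\mathcal C(\rho)$. Since $\rho$ is essential and $\mu-\rho=\delta$, this component contains $(\mu,w_0)$. ∎

### 3.5. Proof of Proposition 4

Choose $M_1\ge M$ so that, for every $G_1$-orbit from $B(M)$, all points $x_n$ with $t_n\le T$ lie in $B(M_1)$.

**A bounded curve.** By Lemma 7, there is a polygonal path $(r_s,w_s)_{0\le s\le1}$ in $\mathcal U$ from $(\mu,w_0)$ to a pair with $r_1=1$. By stopping it when it first reaches $r=1$, we may assume $r_s\ge1$. All the curves $w_s$ lie in a single space $E+Y$ with $\dim Y<\infty$. By compactness, the infimum defining $\mathcal U$ is at least some $3c>0$ along the path.

For $T'>T+2$ and $L>0$, put
$$s(t)=\min\Big(1,\max\Big(0,\frac{t-T'}L\Big)\Big),\qquad a(t)=\exp\int_0^t\log r_{s(t')}\,dt',$$
$$\gamma_0(t)=a(t)\,w_{s(t)}(t).$$
The function $a$ is nondecreasing, equals $\mu^t$ for $t\le T'$, and is eventually constant. Uniformly in $t$ and $T'$,
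$$\gamma_0(t+1)/a(t)=r_{s(t)}w_{s(t)}(t+1)+O(1/L).$$
Fix $L$ so that this error has norm at most $c$. Fix $T'$ so that $c\mu^{T'-2}>M_1$.

**Making the curve embedded.** The space $E+Y$ is closed and has infinite codimension. By Riesz's lemma, there are unit vectors $z_k$ at distance at least $\frac12$ from $E+Y+\operatorname{span}(z_1,\dots,z_{k-1})$. Let $z(t)$ be the piecewise linear curve with $z(t)=0$ for $t\le T'$ and $z(T'+k)=z_k$. Put
$$\gamma(t)=\gamma_0(t)+d\,z(t)\quad(t\ge T),\qquad d=c/(M+1).$$
Then $\gamma$ is bounded, and
$$\varepsilon\|\gamma(t)\|-\|A\gamma(t)-\gamma(t+1)\|\ge c\,a(t). \tag{9}$$
In particular, $\|\gamma(t)\|>M_1$ for $t\ge T'-2$.

The curve is injective. On $[T,T']$ it lies in $E$ and $|\gamma(t)|=\mu^t$. For $t>T'$, its class modulo $E+Y$ is nonzero and determines $t$.

The distance from $(1-s)z_k+sz_{k+1}$ to $E+Y+\operatorname{span}(z_1,\dots,z_{k-1})$ is at least
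$$\max\big(s/2,\ (1-s)/2-s\big)\ge1/8.$$
So $\|\gamma(t)-\gamma(t')\|\ge d/8$ whenever $t\ge\max(t',T')+2$. Hence $\gamma$ is a homeomorphism onto a closed set $\Gamma$.

**The map.** By Tietze's theorem, $\gamma^{-1}$ extends to a continuous function $\hat t:X\to[T,\infty)$. Put
$$G_2(x)=\gamma(\hat t(x)+1),\qquad \Gamma'=\gamma([T'-1,\infty)).$$
By (9), the closed set $\Gamma'$ has a bounded open neighbourhood $U$ on whose closure
$$\|x\|>M_1,\qquad\hat t(x)>T'-2,\qquad\|G_2(x)-Ax\|<\varepsilon\|x\|.$$

Define $G_3=G_1$ on $B(M_1)$ and $G_3=G_2$ on $\Gamma\cup\overline U$. These closed sets meet only within $\gamma([T,T'-2])$, where the definitions agree by (7). By (5) and (9), the function $(G_3(x)-Ax)/\max(1,\|x\|)$ takes values in $B(\varepsilon)$. Extend it to $X$, with values in $B(\varepsilon)$, by Dugundji's theorem. This defines $G_3$ on $X$.

By (6), every $G_3$-orbit from $B(M)$ reaches $\Gamma$ in a bounded number of steps, and it then moves along $\Gamma$. So for some $N$,
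$$G_3^N(B(M))\subset\Gamma',\qquad G_3(\overline U)\subset\Gamma'\subset U.$$

**Smoothing.** Put $U_N=U_{N+1}=U$. By normality, choose open sets $U_{N-1},\dots,U_0$ successively so that
$$G_3^{-(N-j)}(\Gamma')\subset U_j\subset\overline{U_j}\subset G_3^{-1}(U_{j+1}).$$
Let $\omega(x)$ be the minimum of $\varepsilon$ and the numbers $\operatorname{dist}(G_3(x),X\setminus U_{j+1})$, over those $j\le N$ with $x\in\overline{U_j}$. This function is positive and lower semicontinuous.

A locally Lipschitz partition of unity therefore gives a locally Lipschitz map $G$ with $\|G(x)-G_3(x)\|<\omega(x)$ everywhere. In a Hilbert space we use a $C^\infty$ partition of unity [To].

Now $B(M)\subset U_0$ and $G(U_j)\subset U_{j+1}$ for $j\le N$. Thus $G^n(B(M))\subset U$ for all $n\ge N$. The earlier iterates are bounded because $\|G(x)-Ax\|\le2\varepsilon\max(1,\|x\|)$. This proves Proposition 4 and Theorem 1. ∎

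## 4. Arbitrary operators: proof of Theorem 2

Put $h(t)=\log(1/\alpha(e^{-t}))$. This function is nonnegative and nondecreasing. For every $c>0$, condition (1) is equivalent to $\sum_k2^{-k}h(c2^k)<\infty$.

### Parts (a) and (b)

We use the mechanism of Kakutani and [RS1], but only on a selected set of scales.

Let $s_k=\exp(-2^{k+2})$ and $\varepsilon_k=\alpha(s_k)/5$. If $\alpha(s_k)\le s_k^p$ for all large $k$, then $\alpha(s)\le s^{p/2}$ for small $s$, because $s_{k+1}=s_k^2$. So the hypothesis of (a) gives
$$\liminf_k2^{-k}\log(2/\varepsilon_k)=0.$$
Choose an infinite set $\mathcal I\subset\mathbb N$ with
$$\sum_{k\in\mathcal I}2^{-k}\log(2/\varepsilon_k)\le\tfrac12\log2.$$
If (1) holds, take $\mathcal I$ to consist of all sufficiently large integers.

Say that $j\ge1$ has *level* $k$ if it is an odd multiple of $2^k$. Let $\psi:[0,\infty)\to[0,1]$ be smooth, one on $[0,1]$, and zero on $[2,\infty)$, with $|\psi'|\le2$. Define
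$$W(s)e_j=\begin{cases}\varepsilon_k\,\psi(s/s_k)\,e_{j+1}&\text{if $j$ has level }k\in\mathcal I,\\ 2e_{j+1}&\text{otherwise.}\end{cases}$$
Put $A=W(0)$ and $F(x)=W(\|x\|)x$.

Only levels with $s_k<s$ contribute to $W(s)-A$. Hence $\|W(s)-A\|\le\alpha(s)/5$ and $s\|W'(s)\|\le4\alpha(s)/5$. The map $W$ is smooth on $(0,\infty)$, since locally at most one level varies. So $F$ is a $C^1$ $\alpha$-perturbation of $A$. Also $\|F(x)\|\le2\|x\|$.

At most $n2^{-k}$ integers in $[1,n]$ have level $k$. Therefore $\|A^ne_1\|\ge2^{n/2}$, and $r(A)\ge\sqrt2$.

Fix $k\in\mathcal I$ and put $N=2^{k+1}$. Any $N$ consecutive positive integers include one of level $k$. So if $N$ consecutive points of an orbit have norm at least $2s_k$, the next point is $0$. It follows that every orbit satisfies
$$\|x_n\|\le2^N\cdot2s_k\le2e^{-N}\qquad(n\ge N).$$
Together with $\|x_n\|\le2^n\|x_0\|$, this proves global asymptotic stability.

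If $\mathcal I$ contains all large integers, then for large $n$ we can choose $N\le n<2N$. This gives $\|x_n\|\le2e^{-n/2}$ and proves (b).

### Part (c)

Put $\phi(j)=\log\|A^j\|$ and
$$a_k=\min_{1\le j\le2^k}\frac{\phi(j)}j,\qquad b_k=\sup_{j\ge0}\big(\phi(j)-a_kj\big).$$
The sequence $a_k$ decreases to $\log r(A)>0$. By subadditivity of $\phi$, the supremum defining $b_k$ is attained at some $j<2^k$. Hence $b_0=0$ and
$$0\le b_{k+1}\le b_k+2^{k+1}(a_k-a_{k+1}).$$
Summing gives
$$\sum_k2^{-k}b_k\le2\big(a_0-\log r(A)\big)<\infty. \tag{10}$$

Fix $c>0$. Write $n=2^k$, $K=e^{b_k}$, $\beta=e^{a_k}$ and $\eta=\alpha(e^{-cn})$. Since $\sum_k2^{-k}h(c2^k)=\infty$, (10) shows that
$$nK^2\eta\le1/8$$
for infinitely many $k$. Take a large such $k$.

We have $\|A^j\|\le K\beta^j$ for all $j$, and $\|A^n\|\ge\beta^n$. Choose $x_0$ with
$$\|x_0\|=\frac{e^{-cn}}{2K\beta^n},\qquad\|A^nx_0\|\ge\tfrac12\beta^n\|x_0\|.$$
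Suppose $j\le n$ and $\|x_i\|\le2K\beta^i\|x_0\|$ for all $i<j$. These points lie in $B(e^{-cn})$, so variation of constants gives
$$\|x_j-A^jx_0\|\le2nK^2\eta\,\beta^j\|x_0\|\le\tfrac14\beta^j\|x_0\|.$$
This closes the induction. At $j=n$ it yields
$$\|x_n\|\ge\tfrac18e^{-cn-b_k}.$$
Here $x_0\to0$ as $k\to\infty$, and $b_k=o(n)$ by (10). Since $c>0$ was arbitrary, no bound $\|x_n\|\le C\lambda^n$ with $\lambda<1$ can hold on a neighbourhood of $0$. ∎

## 5. Normal operators: proof of Theorem 3

### Part (a)

The argument is a discrete relative of the logarithmic convexity method of Agmon and Nirenberg.

Put $a(x)=\|Ax\|/\|x\|$. Let $\|x\|=1$ and $y=Ax+f\ne0$. Then
$$\|Ay\|\ge\|A^*y\|\ge|\langle y,Ax\rangle|.$$
Consequently,
$$a(y)^2\ge\frac{\langle y,Ax\rangle^2}{\|y\|^2}=\|Ax\|^2-\operatorname{dist}(Ax,\mathbb Ry)^2\ge a(x)^2-\|f\|^2. \tag{11}$$

Fix $\theta<\theta_1<r(A)$ and a vector $v$ with $a(v)>\theta_1$. By the integral hypothesis, for small $\varepsilon>0$ we have
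$$\alpha(\varepsilon)\le\theta_1-\theta,\qquad\sum_{j\ge0}\alpha(\varepsilon\theta^{-j})^2\le a(v)^2-\theta_1^2.$$

Let $x_0$ be any nonzero multiple of $v$. Suppose $x_0,\dots,x_n\in B(\varepsilon)$ and $\|x_{j+1}\|\ge\theta\|x_j\|$ for $j<n$. Then $\|x_j\|\le\varepsilon\theta^{j-n}$, and (11) gives
$$a(x_n)^2\ge a(v)^2-\sum_{j<n}\alpha(\|x_j\|)^2\ge\theta_1^2.$$
Hence $\|x_{n+1}\|\ge\theta\|x_n\|$. Induction proves (a).

### Part (b)

As in [GTZ, Example 1.3], we transport the state away from the unstable part of the spectrum. The translations used there are not Fréchet differentiable, so we use slow rotations instead. A rotation at speed $h$, carried out while $\log\|x\|$ increases by $1/h$, moves the spectral variable by $h$. This is the source of the square in the integral.

Below, $C$ denotes absolute constants. Put $\beta(t)=c\,\alpha(e^{t-4})$, where $c\le\frac12$ is a small absolute constant. Then $\int_{-\infty}^0\beta^2=\infty$.

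**Step 1: the scales.** *For every $T$ there are $t_0<\dots<t_n=T$ such that the numbers $h_k=1/(t_k-t_{k-1})$ are nondecreasing, $h_k\le\beta(t_{k-1})$, and $\sum_kh_k\ge4$.*

Put $\tau_0=T$. Let $\ell_j$ be the least positive integer with $\ell_j\beta(\tau_{j-1}-\ell_j)\ge1$, and put $\tau_j=\tau_{j-1}-\ell_j$. Such an integer exists, since otherwise $\beta$ would be square integrable at $-\infty$.

Since $\beta$ is nondecreasing and at most $\frac12$, we have $2\le\ell_j\le\ell_{j+1}$. Minimality gives $\beta(\tau_j)\le2/\ell_j$, and $\beta(\tau_j-i)<1/i$ for $1\le i<\ell_{j+1}$. Thus
$$\int_{\tau_{j+1}}^{\tau_j}\beta^2\le\sum_{0\le i<\ell_{j+1}}\beta(\tau_j-i)^2\le\frac4{\ell_j}+\sum_{i\ge\ell_j}\frac1{i^2}\le\frac6{\ell_j}.$$
So $\sum_j1/\ell_j=\infty$. Take $t_k=\tau_{n-k}$ with $n$ large.

**Step 2: a path of isometries.** Let $H=L^2((0,2);\mathbb R^2)$. Let $m$ be the least index with $h_1+\dots+h_m\ge2$. Divide $(0,2)$, from left to right, into intervals of lengths $h_1,\dots,h_{m-1}$ and a last interval of length at most $h_m$. Let $H_1,\dots,H_m$ be the corresponding spectral subspaces, and put $K=H_2\oplus\dots\oplus H_m$.

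For $2\le j\le m$, choose a linear isometry $Z_j:H_j\to H_{j-1}$ whose range consists of functions with second component zero. Subtracting the common endpoint of the two intervals from $A$ shows that $\|AZ_j-Z_jA\|\le2h_j$.

We define isometries $W_k:K\to H$ and numbers $p_k$ for $0\le k\le n$.

- For $k\le m$, let $p_k=1$. Let $W_k$ equal $Z_j$ on $H_j$ for $2\le j\le k$, and the inclusion on the other blocks. Then $W_my=(Zy,0)$ for an isometry $Z:K\to L^2(0,2)$.
- For $k>m$, let $p_k=\max(\frac12,p_{k-1}-h_k)$. Let $(\Delta_kf)(\xi)=p_k^{-1/2}f(\xi/p_k)$, extended by zero for $\xi\ge2p_k$. Put $W_ky=(\Delta_kZy,0)$ if $k-m$ is even, and $W_ky=(0,\Delta_kZy)$ if $k-m$ is odd.

In both cases $\|AW_k-p_kW_kA\|\le2h_k$ for $k\ge1$. Since $\sum_{m<k<n}h_k\ge1$, we have $p_{n-1}=p_n=\frac12$.

Fix a smooth $\omega:[0,1]\to[0,1]$ that is $0$ near $0$ and $1$ near $1$. For $t\in[t_{k-1},t_k]$, put
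$$\vartheta=\omega(h_k(t-t_{k-1})),\qquad p(t)=(1-\vartheta)p_{k-1}+\vartheta p_k.$$
If $k>m$, set
$$W(t)=\cos(\pi\vartheta/2)\,W_{k-1}+\sin(\pi\vartheta/2)\,W_k.$$
If $2\le k\le m$, use this formula on $H_k$, and the common value of $W_{k-1}$ and $W_k$ on the other blocks. If $k=1$, let $W(t)$ be the inclusion.

Each $W(t)$ is an isometry. For $k>m$, the ranges of $W_{k-1}$ and $W_k$ are orthogonal. For $2\le k\le m$, the block $H_k$ rotates inside $H_{k-1}\oplus H_k$, which is orthogonal to the images of the other blocks.

Extend $W$ and $p$ as constants outside $[t_0,t_n]$. They are smooth, and for all $t$,
$$\|W'(t)\|+|p'(t)|+\|AW(t)-p(t)W(t)A\|\le C\beta(t). \tag{12}$$

**Step 3: the map.** Let $A_0$ equal $A$ on $K$ and $0$ on $H_1$. Then $\|A-A_0\|\le h_1\le\beta(t_0)$. Choose two smooth functions:

- a fixed $\psi:\mathbb R\to[-1,1]$ with $\psi(v)=\frac12\log v$ on $[\frac14,4]$;
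- a cutoff $\zeta:\mathbb R\to[0,1]$, equal to $1$ on $[t_0-3,t_n]$ and supported in $[t_0-4,t_n+1]$, with $|\zeta'|\le2$.

For $x\neq0$, put
$$t=\log\|x\|,\qquad t^+=t+\psi\left(\frac{p(t)^2\|AW(t)^*x\|^2}{\|x\|^2}\right),$$
$$N(x)=\zeta(t)\Big[A_0-A+\big(p(t)W(t^+)A-A_0W(t)\big)W(t)^*\Big]x.$$

The functions $t$ and $t^+$ are smooth in $x$, with gradients of norm at most $C/\|x\|$. Also $|t^+-t|\le1$. On the support of $\zeta$, (12) bounds the bracket and its partial derivatives in $t$ and $t^+$ by $C\beta(t+4)$. For small $c$ we therefore have
$$\frac{\|N(x)\|}{\|x\|}+\|DN(x)\|\le C\beta(t+4)\le\tfrac12\alpha(\|x\|).$$

Repeat this construction for a sequence $T\to-\infty$, choosing disjoint supports. Let $F$ be $A$ plus the sum of the resulting maps $N$. Then $F$ is a $C^1$ $\alpha$-perturbation of $A$. Since $\|F(x)\|\le\frac52\|x\|$, the quantity $\log\|x\|$ increases by less than $1$ at each step.

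**Step 4: stability.** Fix one of these constructions. We show that an orbit starting in $B(e^{t_0-2})$ never leaves $B(e^{t_n})$. Consider the set
$$\mathcal S=\{W(t)y:\ t\in\mathbb R,\ y\in K,\ \|y\|=e^t,\ \|Ay\|\ge\|y\|\}.$$

Let $x=W(t)y\in\mathcal S$ with $t_0-3\le t\le t_n$, and put $y^+=p(t)Ay$. Then $\|y^+\|/\|y\|\in[\frac12,2]$, so $t^+=\log\|y^+\|$ and
$$F(x)=W(t^+)y^+. \tag{13}$$
The inequality $\|Ay\|^2\le\|y\|\,\|A^2y\|$ gives $\|Ay^+\|\ge\|y^+\|$. Thus $F(x)\in\mathcal S$.

Suppose an orbit from $B(e^{t_0-2})$ first leaves $B(e^{t_n})$ at time $J$. Let $j<J$ be the last time at which it lies in $B(e^{t_0-2})$. Then $t_0-3<\log\|x_j\|\le t_0-2$. In this range $F=A_0$, so $x_{j+1}=A_0x_j\in K$. Moreover,
$$\|x_{j+1}\|^2=\langle x_j,Ax_{j+1}\rangle\le\|x_{j+1}\|\,\|Ax_{j+1}\|.$$
Since $W(t)$ is the inclusion for $t\le t_0$, this shows that $x_{j+1}\in\mathcal S$.

It follows that $x_{J-1}\in\mathcal S$. But $\log\|x_{J-1}\|>t_n-1\ge t_{n-1}$, and there $p=\frac12$. Since $\|A\|=2$, (13) gives $\|x_J\|\le\|x_{J-1}\|$, a contradiction.

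The numbers $t_n=T$ tend to $-\infty$, so $0$ is stable. ∎
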